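\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Sy}{\mathbb{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ao}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Do}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\oPo}{\bar{\Po}}
\newcommand{\oC}{\bar{\Co}}
\newcommand{\ac}{\textrm{!`}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}

\title{A Koszul criterion for props with arbitrary relations}
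\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Vallette's Koszul criterion from properads in characteristic $0$ to props with non-connected relations, over any commutative ring. A flat prop has a quadratic model if and only if its underlying linear category is Koszul. Over a field, flatness is also necessary. In characteristic $0$, we give a version without weight grading.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of S. Priddy \cite{Pr} on associative algebras, Koszul duality has been the standard way to produce small resolutions. One writes down a candidate from a quadratic presentation, and one tests it on a much smaller complex, the Koszul complex. The method was carried over to operads by V. Ginzburg and M. Kapranov \cite{GK}, and to operads over a ring by B. Fresse \cite{F1}. For operations with several outputs, the first cases are due to W.L. Gan \cite{Gan} and to M. Markl and A.A. Voronov \cite{MaV}.

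The general criterion for connected compositions is due to B. Vallette \cite[Theorem 7.8]{V}. Over a field of characteristic $0$, the cobar construction on the Koszul dual of a connected weight graded properad is a resolution if and only if the Koszul complex is acyclic. This covers the props whose relations are sums of connected graphs. The other props are left aside in \cite[Section 7.4]{V}. The thesis \cite{Vt} states the criterion for all quadratic props, but its differentials act separately on each connected component. The homology of such a cobar construction is free for the concatenation, so it cannot impose a relation between two operations placed side by side.

The theory of \cite{V} was later extended to non-quadratic relations by S. Merkulov and B. Vallette \cite{MeV} and by J. Hirsh and J. Mill\`es \cite{HM}. For non-connected graphs, K. Stoeckl \cite{St} proved that a coloured operad governing props is Koszul. This places props within the theory of algebras over a Koszul operad in characteristic $0$, where the criterion of J. Mill\`es \cite{Mi} is expressed with the cotangent complex. In another direction, H. Espic \cite{Es} and G. Powell \cite{Po} have related the Koszul duality of an operad to that of the linear category it generates.

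In this article, we prove the criterion for props with arbitrary relations, with the one-sided Koszul complex of \cite{V}, over any commutative ring. The main theorem (Theorem~\ref{main}) asserts that a connected weight graded prop which is \emph{flat} has a quadratic model if and only if its Koszul complex is acyclic. This happens if and only if its underlying linear category is Koszul relative to the symmetric groups, a condition in which the concatenation plays no part. The corresponding statement for differential graded props and arbitrary twisting morphisms is Theorem~\ref{twisting}.

Over a field of characteristic $0$, flatness only means that identity strands can be added freely. It holds as soon as no relation contains an isolated strand, whether the relations are connected or not. Over a ring, it holds for the prop of an operad without constants whose components are flat modules. So the settings of \cite{V} and \cite{F1} are both included.

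The hypothesis cannot be removed. Over any field, a prop with a quadratic model is flat, which gives a criterion with no side condition (Theorem~\ref{field}). Moreover, in each positive characteristic, we give a properad with one monomial relation whose Koszul complex is acyclic and which has no quadratic model, even on non-flat generators (Proposition~\ref{charp}).

The first step is to choose the dual object correctly. Ours has a vertical coproduct but a horizontal \emph{product}, and its cobar construction is generated by the indecomposables of that product. In arity $(0,0)$, this is the classical passage from a commutative Hopf algebra to its Lie coalgebra (\emph{cf.} D. Quillen \cite{Q}), which was our guide. The second step is to control the automorphisms of graphs without dividing by their number. After that, the comparison arguments of \cite{F1,V,LV} are only needed for a bilinear product, where they are short.

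As an application, we show in characteristic $0$ that the Veronese powers of a Koszul prop are Koszul. This gives many Koszul props with non-connected relations. The last section removes the weight grading.

\section*{Conventions}

Unless otherwise stated, $k$ is any commutative ring. Complexes are graded homologically, $s$ is the suspension, the Koszul sign rule is in force, and symmetric powers are coinvariants.

\subsection*{Bimodules and weight}
An \emph{$\Sy$-bimodule} is a family of complexes $M(m,n)$, for $m,n\geq 0$, with commuting actions of $\Sy_m$ on the left and $\Sy_n$ on the right. An element of \emph{arity} $(m,n)$ has $m$ outputs and $n$ inputs. The bimodule $I$ is $k$ placed in arity $(1,1)$.

In a weight graded object $M=\bigoplus_{w\geq0}M^{(w)}$, each $M^{(w)}$ is assumed to be bounded below in homological degree, uniformly in the arity. Maps between such objects preserve the weight. The bound serves only to apply the following standard facts, and is superfluous over a field of characteristic $0$.
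\begin{itemize}
\item[(F)] Tensoring with a bounded below complex of flat modules preserves quasi-isomorphisms. If such a complex is acyclic, so is its tensor product with any complex.
\end{itemize}

\subsection*{Graphs}
Graphs are finite and directed, have no directed cycle, and have labelled input and output legs. They may be empty or non-connected. They may contain \emph{strands}, that is, edges which meet no vertex. The group $\Aut G$ consists of the automorphisms of $G$ which fix the legs. For an $\Sy$-bimodule $V$, we put
$$V(G)=\bigotimes_{v}V(Out(v),In(v)),$$
where $v$ runs over the vertices of $G$.

\section{Composition products}

We set up the two products of $\Sy$-bimodules and define the flatness condition.

\subsection{Horizontal and vertical products}

The \emph{horizontal product} $M\otimes N$ is the concatenation product of \cite{V}. It is obtained by inducing the modules $M(m,n)\otimes_kN(m',n')$ to $\Sy_{m+m'}$ and $\Sy_{n+n'}$, and it is symmetric monoidal. A \emph{commutative algebra} will mean a commutative monoid for $\otimes$, with product written $x\cdot y$. The free one on $M$ is $\Ss(M)=\bigoplus_{j\geq0}(M^{\otimes j})_{\Sy_j}$. We put $J=\Ss(I)$. It is $k[\Sy_n]$ in arity $(n,n)$ and zero elsewhere.

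The \emph{vertical product} is
$$(M\circ N)(m,n)=\bigoplus_{r\geq0}M(m,r)\otimes_{\Sy_r}N(r,n).$$
It is bilinear and its unit is $J$. The vertical product of two commutative algebras is a commutative algebra, by the formula
\begin{equation}\label{interchange}
(x\circ y)\cdot(x'\circ y')=(-1)^{|y||x'|}(x\cdot x')\circ(y\cdot y').
\end{equation}
In this way, commutative algebras form a monoidal category $(\mathsf{Com},\circ,J)$. This is an instance of the formalism of $2$-monoidal categories \cite{AM}. The connected product $\boxtimes_c$ of \cite{V} satisfies $\Ss(M\boxtimes_cN)\cong\Ss(M)\circ\Ss(N)$, since both sides are sums over graphs with two levels.

\subsection{Flat modules}

A \emph{$J$-module} is a module over the commutative algebra $J$, for the product $\otimes$. In other words, one can add a strand to its elements. The \emph{free} $J$-modules are the modules $J\otimes V$, for any $\Sy$-bimodule $V$.

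We put $M^\flat=M/I\cdot M$, and we denote by $T_i$ the left derived functors of $M\mapsto M^\flat$ on graded $J$-modules. They are computed with resolutions $J\otimes W_\bullet$, where the $W_i$ are projective $\Sy$-bimodules. Since $J\otimes-$ is exact, $T_i$ vanishes on free modules for $i>0$.

\begin{dei}[Flat $J$-module]
An $\Sy$-bimodule $V$ is \emph{left flat} if each $V(m,n)$ is flat over $k[\Sy_m]$. It is \emph{admissible} if it is left flat and if either $k$ contains $\QQ$ or $V(m,0)=0$ for all $m$. A $J$-module $M$ is \emph{flat} if $M^\flat$ is admissible and $T_i(M)=0$ for all $i>0$.
\end{dei}

These notions do not involve the differential. A vertical product of left flat bimodules is left flat.

\begin{lem}\label{closure}
The module $J\otimes V$ is flat when $V$ is admissible. Flat $J$-modules are stable under direct sums, direct summands, extensions, increasing unions and kernels of surjections. Over a field of characteristic $0$, a $J$-module is flat if and only if it is free.
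\end{lem}

\begin{proof}
The first two assertions follow from the long exact sequence of the $T_i$, their commutation with filtered colimits, and the same properties of flat $k[\Sy_m]$-modules.

Over a field of characteristic $0$, every $\Sy$-bimodule is admissible. Let $M$ be flat and choose an equivariant section $M^\flat\to M$. By induction on the arity, $N^\flat=0$ implies $N=0$. Hence $J\otimes M^\flat\to M$ is onto. Its kernel $K$ satisfies $K^\flat=T_1(M)=0$, so $K=0$.
\end{proof}

\section{Definitions of prop and coprop}

In this section, we define props and their duals, and we describe the free prop on a flat module.

\subsection{Props and coprops}

\begin{dei}[Prop, coprop]
A \emph{prop} $(\Po,\mu,\eta)$ is a monoid in $(\mathsf{Com},\circ,J)$. A \emph{coprop} $(\Co,\Delta,\varepsilon)$ is a comonoid in $(\mathsf{Com},\circ,J)$.
\end{dei}

The first notion is the usual one of a differential graded prop: the multiplicativity of $\mu$ is the interchange law. In a coprop, the horizontal structure remains a product. The functor $\Ss$ sends properads to props and coproperads to coprops.

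A coprop is \emph{coaugmented} if it is given with a morphism of coprops $J\to\Co$. Then $\Co=J\oplus\oC$, where $\oC=\ker\varepsilon$ is an ideal. Its \emph{indecomposables} form the $J$-module
$$Q(\Co)=\oC/\,\oC\cdot\oC.$$

\begin{dei}[Connected, flat prop]
A prop or coprop is \emph{connected} if it is weight graded and its part of weight $0$ is $J$. A connected prop $\Po=J\oplus\oPo$ is \emph{flat} if its part $\oPo$ of positive weight is a flat $J$-module.
\end{dei}

\subsection{Free props}

The free prop on an $\Sy$-bimodule $V$ is $\F(V)=\bigoplus_GV(G)_{\Aut G}$, where $G$ runs over the isomorphism classes of graphs.

Let $M$ be a $J$-module. We denote by $\F_J(M)$ the quotient of $\F(M)$ which identifies the two ways of adding a strand to a generator. Morphisms of props $\F_J(M)\to\Po$ correspond to $J$-linear maps $M\to\Po$. In particular $\F_J(J\otimes V)=\F(V)$, and any $J$-linear map $M\to\F_J(M)$ extends to a unique derivation. The prop $\F_J(M)$ is graded by the number of vertices, with $\F_J(M)_{(0)}=J$ and $\F_J(M)_{(1)}=M$.

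The next lemma replaces Maschke's theorem. A hypothesis of non-empty inputs is used for a similar purpose by B. Fresse in \cite{F2}.

\begin{lem}\label{graphs}
Let $V$ be admissible, let $G$ be a graph, and let $\Gamma$ be a group of automorphisms of $G$ which fix the input legs but may permute the output legs. Then $V(G)$ is flat over $k[\Gamma]$. Moreover, $\F(V)$ is left flat.
\end{lem}

\begin{proof}
If $k$ contains $\QQ$, then $V(G)$ is flat over $k$ and is a direct summand of $k[\Gamma]\otimes_kV(G)$. So it is flat over $k[\Gamma]$.

Otherwise, we may suppose that each vertex has an input. Call \emph{depth} of a vertex the maximal length of a directed path of internal edges which ends there. Let $X_i$ be the tensor product of the factors of $V(G)$ at the vertices of depth $i$. Let $\Gamma_i$ be the subgroup of $\Gamma$ fixing all the outputs of the vertices of depth $<i$. An element of $\Gamma_i$ fixes the inputs of the vertices of depth $\leq i$, hence these vertices themselves. So $\Gamma_0=\Gamma$, the group $\Gamma_i$ is trivial for large $i$, and $\Gamma_{i+1}$ is the kernel of
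$$\Gamma_i\longrightarrow\prod_{v\text{ of depth }i}\Sy_{Out(v)}.$$
The group $\Gamma_i$ acts on $X_i$ through this morphism. Since $V$ is left flat, $X_i$ is flat over $k[\Gamma_i/\Gamma_{i+1}]$. Put $Y_i=\bigotimes_{j\geq i}X_j$. For any $\Gamma_i$-module $Z$, we have
$$(Z\otimes_kY_i)_{\Gamma_i}\cong\big((Z\otimes_kY_{i+1})_{\Gamma_{i+1}}\otimes_kX_i\big)_{\Gamma_i/\Gamma_{i+1}}.$$
By descending induction on $i$, this functor of $Z$ is exact. The case $i=0$ is the first assertion.

For a right $\Sy_m$-module $Z$, the module $Z\otimes_{\Sy_m}\F(V)(m,n)$ is a sum of terms $(Z\otimes_kV(G))_\Gamma$. The sum runs over the graphs with only their inputs labelled, and $\Gamma$ is the automorphism group of such a graph. This is exact in $Z$.
\end{proof}

\begin{pro}\label{free}
Let $M$ be a flat $J$-module with zero differential. The prop $\F_J(M)$ has an exhaustive increasing filtration, indexed by $\mathbb N$ and compatible with the products and the gradings, such that $\gr\F_J(M)\cong\F(M^\flat)$. On $M$, the $n$-th term is the submodule generated by the elements with at most $n$ inputs. Each $\F_J(M)_{(j)}$, for $j\geq1$, is a flat $J$-module and is left flat.
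\end{pro}

\begin{proof}
Choose a projective resolution $J\otimes W_\bullet\to M$. If $M$ vanishes in the arities $(m,0)$, choose $W$ with the same property. Then $W$ is admissible. The differential of the resolution extends to a derivation of $\F(W)$. Its homology in resolution degree $0$ is $\F_J(M)$, by the universal property.

Filter $\F(W)$ by the sum of the numbers of inputs of the vertices. The terms of the differential which lie in $I\cdot(J\otimes W)$ lower this sum. So the associated graded complex is the free prop on the complex $W_\bullet=(J\otimes W_\bullet)^\flat$, which is a resolution of $M^\flat$. For each graph $G$, the map $W(G)\to M^\flat(G)$ is a quasi-isomorphism between complexes of flat $k[\Aut G]$-modules, by Lemma~\ref{graphs}. By (F), it remains one on coinvariants. Hence the homology of $\gr\F(W)$ is $\F(M^\flat)$, in resolution degree $0$.

By induction, the terms $F_n$ of the filtration have homology only in resolution degree $0$, and the sequences $0\to H_0(F_{n-1})\to H_0(F_n)\to H_0(\gr_n)\to0$ are exact. The modules $H_0(F_n)$ give the required filtration.

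Each part of $\gr\F_J(M)$ with $j\geq1$ vertices is the free $J$-module on its graphs without strands, and these form an admissible bimodule by Lemma~\ref{graphs}. The last assertion follows by extensions and increasing unions.
\end{proof}

In particular, a flat prop is left flat.

\begin{pro}\label{flatexamples}
The following props are flat.
\begin{enumerate}
\item[(a)] Over a field of characteristic $0$, any quotient $\F(V)/(R)$, where $V$ has positive weight and $R$ consists of homogeneous linear combinations of non-empty graphs without strands.
\item[(b)] The prop $\Ss(\Oo)$, where $\Oo=I\oplus\bar\Oo$ is a connected weight graded properad and $\bar\Oo$ is admissible.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Substituting a relation into a vertex of a graph does not change the strands of this graph. So $(R)$ and $\F(V)/(R)$ are free on their parts without strands.

(b) The positive part is $J\otimes\bigoplus_{j\geq1}(\bar\Oo^{\otimes j})_{\Sy_j}$, and the second factor is a direct summand of the positive part of $\F(\bar\Oo)$.
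\end{proof}

Case (b) contains all connected properads over a field of characteristic $0$. Over any ring, it contains the connected operads which are flat over $k$ and satisfy $\Oo(0)=0$.

\section{Bar and cobar constructions}

The product $\circ$ is the tensor product of bimodules over $\bigoplus_nk[\Sy_n]$. So the formulas for convolution, twisted tensor products and the bar construction of associative algebras \cite[Chapter 2]{LV} apply to it. We combine them here with the horizontal product.

\subsection{Bar construction}

\begin{dei}[Bar construction]
The \emph{bar construction} of a connected prop $\Po$ is the bar construction of the underlying monoid for $\circ$,
$$\B(\Po)=\bigoplus_{r\geq0}(s\oPo)^{\circ r},$$
with its usual differential and the deconcatenation coproduct. We call $r$ the \emph{length} of a word $[p_1|\cdots|p_r]$.
\end{dei}

This is the normalized complex of the simplicial commutative algebra $r\mapsto\Po^{\circ r}$. It is therefore a commutative algebra for the shuffle product of Eilenberg and Mac Lane \cite{EM}. The product of two words is the signed sum of their shuffles, where each letter is concatenated with the identity of the edges of the other word at that height. A shuffle with a cut is the same as a cut of each word, together with a shuffle on each side of the cut. So the coproduct is multiplicative, and $\B(\Po)$ is a connected coprop.

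\subsection{Twisting morphisms and cobar construction}

Let $\Co$ be a coaugmented coprop and $\Po$ a prop. The maps $\Co\to\Po$ form a differential graded algebra, with differential $\partial$ and product $\alpha\star\beta=\mu(\alpha\circ\beta)\Delta$.

\begin{dei}[Twisting morphism]
A \emph{twisting morphism} is a map of $\Sy$-bimodules $\alpha:\Co\to\Po$ of degree $-1$, which vanishes on $J$ and satisfies $\partial\alpha+\alpha\star\alpha=0$ and
\begin{equation}\label{leibniz}
\alpha(x\cdot y)=\alpha(x)\cdot\varepsilon(y)+\varepsilon(x)\cdot\alpha(y).
\end{equation}
\end{dei}

A map which vanishes on $J$ and satisfies \eqref{leibniz} is the same as a $J$-linear map defined on $Q(\Co)$.

\begin{lem}\label{square}
If a map $\alpha$ of degree $-1$ satisfies \eqref{leibniz}, then so does $\alpha\star\alpha$.
\end{lem}

\begin{proof}
Apply $\mu(\alpha\circ\alpha)$ to $\Delta(x\cdot y)=\Delta x\cdot\Delta y$ and expand each $\alpha$ by \eqref{leibniz}. Two of the four terms are $(\alpha\star\alpha)(x)\cdot\varepsilon(y)$ and $\varepsilon(x)\cdot(\alpha\star\alpha)(y)$. By the counit relation and \eqref{interchange}, the other two are
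\begin{align*}
(-1)^{|x|}\mu\big((\alpha x\cdot\id)\circ(\id\cdot\alpha y)\big)&=(-1)^{|x|}\alpha x\cdot\alpha y,\\
(-1)^{|x||y|+|y|}\mu\big((\id\cdot\alpha y)\circ(\alpha x\cdot\id)\big)&=(-1)^{|x|+1}\alpha x\cdot\alpha y.
\end{align*}
They cancel.
\end{proof}

\begin{dei}[Cobar construction]
The \emph{cobar construction} of $\Co$ is the prop $\Omega(\Co)=\F_J(s^{-1}Q(\Co))$. If $\iota:\Co\to\Omega(\Co)$ is the canonical map of degree $-1$, the differential is the derivation defined by $d\iota=-\iota d-\iota\star\iota$.
\end{dei}

This derivation is well defined by Lemma~\ref{square}. Its square vanishes, because $d^2\iota=-\partial(\iota\star\iota)=(\iota\star\iota)\star\iota-\iota\star(\iota\star\iota)=0$. By construction, twisting morphisms $\alpha:\Co\to\Po$ correspond to morphisms of props $g_\alpha:\Omega(\Co)\to\Po$, with $\alpha=g_\alpha\iota$.

A twisting morphism also defines the usual twisted complexes $\Co\circ_\alpha\Po$, $\Po\circ_\alpha\Co$ and $\Po\circ_\alpha\Co\circ_\alpha\Po$. Their twisting terms apply $\Delta$, then $\alpha$ on the factor next to $\Po$, then $\mu$.

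When $\Co$ and $\Po$ are connected, we have in addition the morphism of differential comonoids
$$f_\alpha=\sum_{r\geq0}(s\alpha)^{\circ r}\Delta^{(r)}:\Co\longrightarrow\B(\Po),$$
where $\Delta^{(r)}:\Co\to\Co^{\circ r}$ is the iterated coproduct. It is multiplicative. Indeed, expanding the $r$ copies of $\alpha$ in $f_\alpha(x\cdot y)$ by \eqref{leibniz} gives one term for each way of distributing the $r$ levels between $x$ and $y$, and the sum of these terms is $f_\alpha(x)\cdot f_\alpha(y)$. We have $f_\alpha=\B(g_\alpha)f_\iota$.

The projection $\pi:\B(\Po)\to\Po$ on words of length one is a twisting morphism with $f_\pi=\id$. The complexes $\B(\Po)\circ_\pi\Po$ and $\Po\circ_\pi\B(\Po)$ are contractible in positive weights, by the classical homotopy which moves the factor $\Po$ into the word.

\subsection{Bar construction of a free prop}

We write $\Ss_J(N)$ for the free commutative $J$-algebra on a $J$-module $N$.

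\begin{pro}\label{barfree}
Let $M$ be a flat $J$-module in positive weights, with zero differential. The morphism of $J$-algebras
$$\Ss_J(sM)\longrightarrow\B(\F_J(M)),\qquad sx\mapsto[x],$$
is a quasi-isomorphism, and $\Ss_J(sM)$ is left flat.
\end{pro}

\begin{proof}
Suppose first that $M=J\otimes V$. The flow of a graph $G$ orders its set of vertices $X$. A word of length $r$ is a decorated graph together with a chain of order ideals $\emptyset=U_0\subsetneq\cdots\subsetneq U_r=X$, and the differential removes the inner terms of this chain. Therefore
$$\B(\F(V))=\bigoplus_G\big(V(G)\otimes_kN(G)\big)_{\Aut G}.$$
Here $N(G)=k$ if $X$ is empty. Otherwise $N(G)$ is, up to a shift, the augmented chain complex of the poset of proper non-empty ideals of $X$.

If $G$ has an internal edge, the set $X_0$ of minimal vertices is a proper ideal which meets every non-empty ideal. The inclusions $U\supseteq U\cap X_0\subseteq X_0$ contract the poset, so $N(G)$ is acyclic.

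If $G$ has no internal edge, the poset is the face poset of the boundary of a simplex. The homology of $N(G)$ is then free of rank one, generated by the signed sum of all the orderings of $X$. This cycle is the shuffle product of the vertices.

The graphs of the second kind are those which index $\Ss_J(sM)=\Ss(I\oplus sV)$. So our map is a quasi-isomorphism, graph by graph, before taking coinvariants. By Lemma~\ref{graphs} and (F), it remains one afterwards. It is injective, since its source has zero differential.

In general, the filtration of Proposition~\ref{free} induces filtrations on both sides. Since $\F(M^\flat)$ is left flat, we have $\gr\B(\F_J(M))=\B(\F(M^\flat))$. The composite
$$\Ss(I\oplus sM^\flat)\twoheadrightarrow\gr\Ss_J(sM)\longrightarrow\B(\F(M^\flat))$$
is the injective quasi-isomorphism of the first case. So the first arrow is an isomorphism and the second one is a quasi-isomorphism. The filtrations are exhaustive and bounded below, which gives the first assertion. Finally, $\gr\Ss_J(sM)$ is a direct summand of $\F(sM^\flat)$, so $\Ss_J(sM)$ is left flat.
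\end{proof}

\subsection{Bar construction of a cobar construction}

\begin{thm}\label{unit}
Let $\Co$ be a connected coprop such that $Q(\Co)$ is flat in weights $<w$. In weights $\leq w$, the map $f_\iota:\Co\to\B(\Omega(\Co))$ is a quasi-isomorphism, and the natural map
$$\Ss_J(Q(\Co))\longrightarrow\bigoplus_{j\geq0}\oC^{j}/\oC^{j+1}$$
is an isomorphism, where $\oC^j$ is the $j$-th power of the ideal $\oC$. Moreover, $\Co$ and $\Omega(\Co)$ are left flat in weights $<w$.
\end{thm}

\begin{proof}
Put $M=s^{-1}Q(\Co)$. Filter $\Co$ by the ideals $\oC^j$, and filter $\B(\Omega(\Co))$ by the words with at least $j$ vertices in all. These are filtrations by subcomplexes, finite in each weight. The map $f_\iota$ preserves them, because it is multiplicative. We obtain maps of complexes
$$\Ss_J(sM)\twoheadrightarrow\gr\Co\xrightarrow{\ \gr f_\iota\ }\B(\F_J(M)),$$
where $\F_J(M)$ carries only the differential induced by that of $M$. The composite is the map of Proposition~\ref{barfree}.

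Forget the differential of $M$ for a moment. In weights $\leq w$, the composite is the direct sum of the same map for $M^{(<w)}$ and of the identity of $sM^{(w)}$. So it is injective, and it is a quasi-isomorphism for the bar differential. Since lengths are bounded in each weight, it is also one for the total differential. Hence, in weights $\leq w$, the first arrow is an isomorphism, and $\gr f_\iota$ and $f_\iota$ are quasi-isomorphisms. The last assertion follows from Propositions~\ref{barfree} and~\ref{free}.
\end{proof}

No hypothesis is made in weight $w$ itself. This will allow us to prove by induction that the indecomposables of a Koszul dual are flat.

\section{Comparison lemmas}

We compare the lowest weights in which the various complexes have homology. In this section, $w\geq1$ is an integer.

\begin{lem}\label{compbar}
Let $g:\Ao\to\Po$ be a morphism of connected props. Suppose that, in weights $<w$, both props are left flat and $g$ is a quasi-isomorphism. Then $\cone(\B g)^{(w)}$ and $s\cone(g)^{(w)}$ have the same homology.
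\end{lem}

\begin{proof}
Filter by the length. Length one gives $s\cone(g)^{(w)}$. The words of length at least two only involve letters of weight $<w$, so the other quotients are acyclic by (F).
\end{proof}

\begin{lem}\label{compmod}
Let $\alpha:\Co\to\Po$ be a twisting morphism, with $\Co$ and $\Po$ connected. Suppose that, in weights $<w$, the prop $\Po$ is left flat and $f_\alpha$ is a quasi-isomorphism. Then $\cone(f_\alpha)^{(w)}$ and $s(\Co\circ_\alpha\Po)^{(w)}$ have the same homology. The same holds for $\Po\circ_\alpha\Co$ if $\Co$ is also left flat in weights $<w$.
\end{lem}

\begin{proof}
Consider the part of weight $w$ of the cone of $\Co\circ_\alpha\Po\to\B(\Po)\circ_\pi\Po$. Since the target is acyclic in this weight, it has the homology of $s(\Co\circ_\alpha\Po)^{(w)}$.

Filter it by the weight $i$ of the factor $\Po$, which the twisting terms increase. The quotients are the complexes $\cone(f_\alpha)^{(w-i)}\circ\Po^{(i)}$. For $0<i<w$, they are acyclic by (F). For $i=w$, we get the cone of an identity. Only $\cone(f_\alpha)^{(w)}$ remains.

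On the other side, the quotients are $\Po^{(i)}\circ\cone(f_\alpha)^{(w-i)}$, and we use the second half of (F).
\end{proof}

\begin{thm}[Twisting morphisms of props]\label{twisting}
Let $\alpha:\Co\to\Po$ be a twisting morphism from a connected coprop to a connected prop. Suppose that, in weights $<w$, the $J$-module $Q(\Co)$ is flat and $\Po$ is left flat. The following assertions, each taken in all the weights $1,\ldots,w$, are equivalent.
\begin{enumerate}
\item[(1)] The map $f_\alpha:\Co\to\B(\Po)$ is a quasi-isomorphism.
\item[(2)] The complex $\Co\circ_\alpha\Po$ is acyclic.
\item[(2$'$)] The complex $\Po\circ_\alpha\Co$ is acyclic.
\item[(3)] The map $g_\alpha:\Omega(\Co)\to\Po$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v\leq w$ and suppose that the four assertions hold in the positive weights $<v$. By Theorem~\ref{unit} and the equality $f_\alpha=\B(g_\alpha)f_\iota$, the cones of $f_\alpha$ and $\B(g_\alpha)$ have the same homology in weight $v$. The same theorem provides the flatness hypotheses of the two lemmas. Hence the complexes
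$$\cone(f_\alpha),\qquad\Co\circ_\alpha\Po,\qquad\Po\circ_\alpha\Co,\qquad\cone(g_\alpha)$$
have the same homology in weight $v$, up to a shift. We conclude by induction on $v$.
\end{proof}

\section{Koszul duality}

We now apply these results to the Koszul dual. Until the end of Section~\ref{overfield}, $\Po$ is a connected prop with zero differential.

\subsection{Koszul dual and Koszul complex}

Let $\B^\sigma\subset\B(\Po)$ be spanned by the words whose weight exceeds their length by $\sigma$. The differential sends $\B^\sigma$ to $\B^{\sigma+1}$.

\begin{dei}[Koszul dual]
The \emph{Koszul dual} of $\Po$ is the subalgebra $\Po^{\ac}=\ker(d:\B^0\to\B^1)$ of $\B(\Po)$. We say that it is \emph{pure} if $\coker(d:\B^0\to\B^1)$ is left flat.
\end{dei}

Purity is automatic over a field of characteristic $0$.

\begin{lem}\label{dual}
Suppose that $\Po$ is left flat.
\begin{enumerate}
\item[(a)] The bimodule $\Po^{\ac}\circ\Po$ is a subcomplex of $\B(\Po)\circ_\pi\Po$.
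\item[(b)] If $\Po^{\ac}$ is pure, it is a sub-coprop of $\B(\Po)$. So $\pi$ restricts to a twisting morphism $\kappa:\Po^{\ac}\to\Po$.
\item[(c)] If $\Po^{\ac}\to\B(\Po)$ is a quasi-isomorphism, then $\Po^{\ac}$ is pure.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By flatness, $\Po^{\ac}\circ\Po$ is the kernel of $d\circ\id$ on $\B^0\circ\Po$. The twisting term $t$ preserves $\B^0\circ\Po$. For $z$ in this kernel, we have $(d\circ\id)tz+t^2z=0$. The two terms lie in $\B^1\circ\Po$ and $\B^0\circ\Po$ respectively, so both vanish.

(b) The $\B^\sigma$ are left flat. By purity, the image and the kernel of $\B^0\to\B^1$ are left flat, and the sequence $0\to\Po^{\ac}\to\B^0\to\B^1$ stays exact under any functor $X\circ-$. It also stays exact under the functors $-\circ\B^\sigma$. Hence the powers $(\Po^{\ac})^{\circ r}$ embed in $(\B^0)^{\circ r}$, and
$$\Po^{\ac}\circ\Po^{\ac}=\ker\big(\B^0\circ\B^0\to(\B^1\circ\B^0)\oplus(\B^0\circ\B^1)\big).$$
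Since $d$ is a coderivation, this kernel contains $\Delta(\Po^{\ac})$.

(c) In each weight, $\B^0\to\B^1\to\B^2\to\cdots$ is a finite exact sequence of left flat bimodules which ends with $0$. By descending induction, all its images are left flat. The cokernel of the first map is the image of the second.
\end{proof}

We call $\Po^{\ac}\circ\Po$ the \emph{Koszul complex}. It is said to be \emph{acyclic} when it has no homology in positive weights.

\subsection{Koszul criterion}

\begin{dei}[Quadratic model]
A \emph{quadratic model} of $\Po$ is a quasi-isomorphism of connected props $g:\Ao=(\F_J(M),d)\to\Po$, where $M$ is a flat $J$-module in positive weights, $d(M)\subset\F_J(M)_{(2)}$, and $g$ vanishes on $M^{(w)}$ for $w\geq2$.
\end{dei}

For a map $g$ of this form, being a quasi-isomorphism in weight $w\geq1$ means that the sequence of $J$-modules
\begin{equation}\label{sequence}
0\to M^{(w)}\to\Ao^{(w)}_{(2)}\to\cdots\to\Ao^{(w)}_{(w)}\to\Po^{(w)}\to0
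\end{equation}
is exact. Over a field of characteristic $0$, we have $M=J\otimes V$. So $\Ao=(\F(V),d)$ is quasi-free with a quadratic differential, like the minimal models of \cite{V}.

We can now state our main result.

\begin{thm}[Koszul criterion for props]\label{main}
Let $k$ be a commutative ring and let $\Po$ be a flat connected prop with zero differential. The following assertions are equivalent.
\begin{enumerate}
\item[(1)] The inclusion $\Po^{\ac}\to\B(\Po)$ is a quasi-isomorphism.
\item[(2)] The Koszul complex $\Po^{\ac}\circ\Po$ is acyclic.
\item[(3)] The prop $\Po$ has a quadratic model.
\end{enumerate}
They imply that $\Po^{\ac}$ is pure and that $Q(\Po^{\ac})$ is flat. Whenever $\Po^{\ac}$ is pure, in particular over a field of characteristic $0$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(2$'$)] The complex $\Po\circ_\kappa\Po^{\ac}$ is acyclic.
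\item[(3$'$)] The morphism of props $\Omega(\Po^{\ac})\to\Po$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The first part of the proof of Lemma~\ref{compmod} applies to the subcomplex of Lemma~\ref{dual}(a). By induction on the weight, it gives $(1)\Leftrightarrow(2)$.

Suppose that $\Po^{\ac}$ is pure and that one of (1), (2), (2$'$), (3$'$) holds. We show by induction on $w$ that $M=s^{-1}Q(\Po^{\ac})$ is flat in weight $w$. If it is flat in weights $<w$, Theorem~\ref{twisting} shows that $g_\kappa$ is a quasi-isomorphism in weight $w$. So \eqref{sequence} is exact for $\Ao=\Omega(\Po^{\ac})$. The terms $\Ao^{(w)}_{(j)}$ with $j\geq2$ only involve $M^{(<w)}$, so they are flat by Proposition~\ref{free}. The last term $\Po^{(w)}$ is flat by hypothesis. Taking kernels from right to left, Lemma~\ref{closure} shows that $M^{(w)}$ is flat.

Theorem~\ref{twisting} now applies in every weight. So (1), (2), (2$'$) and (3$'$) all hold, and $g_\kappa$ is a quadratic model. With Lemma~\ref{dual}(c), this proves everything except $(3)\Rightarrow(1)$.

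Let $g:\Ao=(\F_J(M),d)\to\Po$ be a quadratic model. By Proposition~\ref{free} and Lemma~\ref{compbar}, $\B(g)$ is a quasi-isomorphism. Grade $\B(\Ao)$ by the difference $\sigma$ between the number of vertices and the length. Both parts of the differential raise $\sigma$ by one. Since $g$ kills the vertices of weight $\geq2$, the map $\B(g)$ sends the part of degree $\sigma$ to $\B^\sigma$.

Now filter $\B(\Ao)$ by the number of vertices. The associated graded complex is the bar construction of $\F_J(M)$ with zero differential. By Proposition~\ref{barfree}, its homology lies in degree $\sigma=0$. The filtration is finite in each weight, so the same is true of $\B(\Ao)$, and then of $\B(\Po)$. This is (1).
\end{proof}

\begin{dei}[Koszul prop]
A \emph{Koszul prop} is a flat connected prop which satisfies the assertions of Theorem~\ref{main}.
\end{dei}

\begin{rem}
Assertions (1) and (2) do not involve the horizontal product. They say that the linear category underlying $\Po$ is Koszul over the groupoid of symmetric groups. Reversing all graphs gives the same theorem with the roles of inputs and outputs exchanged in the definition of flatness.
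\end{rem}

\subsection{The criterion over a field}\label{overfield}

We show that flatness is forced by the existence of a quadratic model.

\begin{lem}\label{cokernel}
Over a field, the cokernel of an injection $M'\to M$ of flat $J$-modules is flat.
\end{lem}

\begin{proof}
We first prove that $M'^\flat\to M^\flat$ is injective. Otherwise, there is a homogeneous $x\in M'(m,n)$ which lies in $I\cdot M$ but not in $I\cdot M'$. Let $\delta_r$ be the dimension, in arity $(m+r,n+r)$, of the submodule generated by $x$.

By Proposition~\ref{free}, this submodule maps onto a non-zero free submodule of $\gr M'=J\otimes M'^\flat$, generated in arity $(m,n)$. On the other hand, it is contained in the image of $J\otimes U$, for some finite dimensional sub-bimodule $U\subset M(m-1,n-1)$. Counting the positions of the strands, we get
$$\binom{m+r}{r}\binom{n+r}{r}r!\ \leq\ \delta_r\ \leq\ \binom{m+r}{r+1}\binom{n+r}{r+1}(r+1)!\,\dim U.$$
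The ratio of the upper bound to the lower bound is $mn\dim U/(r+1)$. This is a contradiction for large $r$.

The long exact sequence now gives $T_i(M/M')=0$ for $i>0$. The algebra $k[\Sy_m]$ is finite dimensional and self-injective, so its flat modules are injective. Therefore $M'^\flat(m,n)\to M^\flat(m,n)$ splits over $k[\Sy_m]$, and $(M/M')^\flat$ is admissible.
\end{proof}

\begin{thm}\label{field}
Over any field, a connected prop with zero differential has a quadratic model if and only if it is flat and its Koszul complex is acyclic.
\end{thm}

\begin{proof}
Given a quadratic model, all the terms of \eqref{sequence} before $\Po^{(w)}$ are flat by Proposition~\ref{free}. Applying Lemma~\ref{cokernel} from left to right, we find that $\Po^{(w)}$ is flat. The rest is Theorem~\ref{main}.
\end{proof}

\subsection{Bar-cobar resolution}

\begin{cor}
For every flat connected prop $\Po$, with any differential, the $J$-module $Q(\B(\Po))$ is flat and $\Omega(\B(\Po))\to\Po$ is a quasi-isomorphism.
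\end{cor}

\begin{proof}
Fix $w$, and place $M=\bigoplus_{0<v\leq w}\Po^{(v)}$ in weight one. Let $\Ao=J\oplus M$ be the prop with zero differential in which all products of two elements of $M$ vanish. Then $\B(\Ao)=\Ao^{\ac}$, so $Q(\B(\Ao))$ is flat by Theorem~\ref{main}. The shuffle product only depends on the structure of $J$-module. Hence $Q(\B(\Po))^{(w)}$ is a direct summand of $Q(\B(\Ao))$, and it is flat. Now apply Theorem~\ref{twisting} to $\pi$.
\end{proof}

\subsection{Relation with the Koszul duality of properads}

Let $k$ be a field of characteristic $0$. Let $\Oo$ be a connected weight graded dg-properad, and let $\Do$ be its Koszul dual or its bar construction, in the sense of \cite{V}. The natural map $\Do\to\Oo$ induces a twisting morphism $\Ss(\Do)\to\Ss(\Oo)$, and $Q(\Ss(\Do))=J\otimes\bar\Do$. The corresponding cobar construction and twisted complexes are the images under $\Ss$ of those of \cite{V}. The functor $\Ss$ preserves and reflects quasi-isomorphisms.

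When $\Do$ is the bar construction, its cobar construction resolves $\Oo$ \cite[Theorem 5.8]{V}. So $\Ss(\Do)\to\B(\Ss(\Oo))$ is a quasi-isomorphism by Theorem~\ref{twisting}. This is a form of the levelization morphism of \cite{F1,V}. It follows that, when $\Do$ is the Koszul dual, the four assertions of Theorem~\ref{twisting} are those of \cite[Theorem 7.8]{V}. In particular, the prop generated by a Koszul properad is a Koszul prop.

\section{Examples and counterexamples}

We give Koszul props which do not come from properads. Then we show that the criterion fails without flatness.

\subsection{Veronese powers}

The $d$-th \emph{Veronese power} of a connected prop $\Po$ is the sub-prop $\Po^{[d]}=\bigoplus_w\Po^{(dw)}$, with $\Po^{(dw)}$ in weight $w$. Veronese powers of Koszul algebras are Koszul \cite{BF}, whereas most of their good properties are lost for operads \cite{DMR}. The classical argument (\emph{cf.} \cite[Chapter 3]{PP}) becomes available again for props.

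\begin{thm}
Over a field of characteristic $0$, the Veronese powers of a Koszul prop are Koszul props.
\end{thm}

\begin{proof}
The prop $\Po^{[d]}$ is flat. The homology of $\B(\Po)$ is $\Tor^\Po(J,J)$, for the product $\circ$. Call \emph{linear} a left $\Po$-module $L$, in weights $\geq0$, such that $\Tor_i^\Po(J,L)$ is concentrated in weight $i$ for all $i$. By hypothesis, $J$ is linear. Write $L\langle j\rangle$ for $L$ with its weights lowered by $j$.

Let $L$ be linear. The sequence $0\to L^{(\geq1)}\to L\to L^{(0)}\to0$ shows that $\Tor_i^\Po(J,L^{(\geq1)})$ lies in weights $i$ and $i+1$. The bar complex shows that it lies in weights $\geq i+1$. So $L^{(\geq1)}\langle1\rangle$ is linear.

The kernel $K$ of the surjection $\Po\circ L^{(0)}\to L$ has positive weights, and $K\langle1\rangle$ is linear. By the previous paragraph, $L'=K^{(\geq d)}\langle d\rangle$ is linear too. Keeping the weights divisible by $d$, we obtain an exact sequence
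$$0\to L'^{[d]}\langle-1\rangle\to\Po^{[d]}\circ L^{(0)}\to L^{[d]}\to0.$$
Iterating from $L=J$ gives a projective resolution of $J$ over $\Po^{[d]}$ whose $i$-th term is generated in weight $i$. This proves assertion (1) of Theorem~\ref{main}.
\end{proof}

For example, let $\Po$ be the prop of Lie algebras or of Lie bialgebras, which are Koszul by \cite{GK,V}, and let $V$ be its bimodule of generators. All the props $\Po^{[d]}$ have quadratic models. For $d\geq2$, they have no presentation by connected relations. Indeed, their horizontal product is not free, since the map of symmetric powers $\Ss^2(\Ss^dV)\to\Ss^{2d}V$ is not injective.

\subsection{Decomposable forms}

Let $k$ be a field of characteristic $0$. Let $A$ be a weight graded commutative algebra concentrated in the arities $(0,n)$, with $A^{(0)}=k$. Then $J\otimes A$ is a flat prop, whose composition is given by the product of $A$. Its bar construction is the tensor product of $J$ with the classical bar construction of $A$. So it is Koszul if and only if the ordinary algebras $A(E)=\bigoplus_nA(0,n)\otimes_{\Sy_n}E^{\otimes n}$ are Koszul, for all finite dimensional vector spaces $E$.

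Take for $A$ the algebra generated by one alternating element of arity $(0,r)$, subject to the Pl\"ucker relations. The gebras over $J\otimes A$ are the vector spaces with a decomposable alternating $r$-form, and all the relations are non-connected. The algebras $A(E)$ are the homogeneous coordinate rings of Grassmannians, which are Koszul \cite{Ke}. Hence this prop is Koszul.

\subsection{Counterexamples}

In characteristic $0$, let $\Po$ be generated by one element $c$ of arity $(0,0)$ and degree $0$, with the quadratic relation $c\cdot c\cdot\id=0$. We have $\Po(0,0)=k[c]$ and $\Po(n,n)=k[c]/(c^2)\otimes_kk[\Sy_n]$ for $n>0$. Both algebras $k[c]$ and $k[c]/(c^2)$ are Koszul, so (1), (2) and (2$'$) hold. But $\Po^{(2)}$ is not a free $J$-module. By Theorem~\ref{field}, $\Po$ has no quadratic model.

In positive characteristic, the failure already occurs for properads, and it cannot be repaired by allowing more general generators.

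\begin{pro}\label{charp}
Let $k$ be a field of characteristic $p>0$. Let $V$ be spanned by four elements of degree $0$ and weight $1$: an element $a$ of arity $(p,1)$ with the sign action, an element $c$ of arity $(1,p)$ with the trivial action, and elements $b$, $b'$ of arity $(1,1)$. Put $\Po=\F(V)/(b\circ b')$. The Koszul complex of $\Po$ is acyclic. However, $\Po$ has no quadratic model, even if one does not require the generators to be flat.
\end{pro}

\begin{proof}
Call \emph{special} an edge going from a vertex $b'$ to a vertex $b$. Distinct special edges have no common vertex.

\emph{The Koszul dual.} The complex $\B(\Po)$ splits according to the underlying graph $G$, with vertices marked $a$, $b$, $b'$, $c$. If the summand of $G$ in $\B^0$ is not zero, it has a basis indexed by the linear extensions of the order on the vertices, up to $\Aut G$.

In a cycle, two extensions which differ by exchanging consecutive incomparable vertices have the same coefficient up to sign. The coefficient of an extension vanishes if two consecutive vertices are joined by a non-special edge. Any two linear extensions are related by such exchanges, and any covering pair is consecutive in some extension. So a non-zero cycle exists only if all the covering pairs are special edges. Then all the internal edges are special, and the cycle is a multiple of the shuffle product of the components. Therefore $\Po^{\ac}$ is the coprop $\Ss(I\oplus sV\oplus k\,[b|b'])$.

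\emph{The Koszul complex.} It also splits according to $G$. Before taking coinvariants, a basis of the summand is obtained by placing in the factor $\Po^{\ac}$ some sinks of $G$, and some special edges ending at a sink together with their two vertices. No special edge may have both its vertices in the factor $\Po$.

Choose a sink $v$. It carries an output leg, so $\Aut G$ fixes it. If $v$ does not end a special edge, it can lie in either factor. If it does, it lies in $\Po^{\ac}$, and the other vertex of this edge can lie in either factor. In both cases, this choice between two positions is independent of the other choices, and the differential maps the first position isomorphically onto the second. So the summand is the cone of an equivariant isomorphism, and its coinvariants are acyclic.

\emph{Quadratic models.} Suppose that \eqref{sequence} is exact for all $w$. Then $M^{(1)}=J\otimes V$ and $M^{(2)}=J\otimes kx$, where $x$ has arity $(1,1)$ and degree $1$, and $dx=b\circ b'$.

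In $\F(V\oplus kx)$, consider the graphs with two vertices, at least one of which is $x$. The differential is injective on their span. Indeed, each term of the differential of such a graph has the same automorphisms as this graph, and has a single special edge, whose contraction gives back the graph. When both vertices are $x$, the two terms are distinct. By \eqref{sequence} and induction, $M^{(w)}=0$ for $w\geq3$. So $\Ao=\F(V\oplus kx)$.

Now consider
$$z=c\circ(\underbrace{x\cdots x}_{p})\circ a.$$
The automorphism group $\Sy_p$ of this graph acts by the sign on $a$ and by the sign on $x^{\otimes p}$, so $z\neq0$. The $p$ terms of $dz$ are equal, so $dz=0$. The differential preserves the number of vertices $a$. An element of the same weight $2p+2$ and of degree $p+1$ only has vertices $x$. So $z$ is not a boundary, and $H_p(\Ao)\neq0$. This is impossible, since $\Po$ lies in degree $0$.
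\end{proof}

\section{Props without weight}

In this last section, $k$ is a field of characteristic $0$. We give a criterion in which the prop is neither weight graded nor augmented.

\begin{dei}[Conilpotent coprop]
A coaugmented coprop $\Co$ is \emph{conilpotent} if it has an exhaustive filtration $J=F_0\Co\subset F_1\Co\subset\cdots$, compatible with the differential, the product and the coproduct, such that $Q(\gr\Co)$ is a free $J$-module.
\end{dei}

An example is $\Ss(\Do)$, filtered by the number of vertices, where $\Do$ is a coaugmented dg sub-coproperad of the bar construction of an augmented properad.

\begin{thm}\label{noweight}
Let $\alpha:\Co\to\Po$ be a twisting morphism, with $\Co$ conilpotent. Suppose that $\Omega(\Co)$ and $\Po$ lie in non-negative degrees. Then $g_\alpha:\Omega(\Co)\to\Po$ is a quasi-isomorphism if and only if $H_0(g_\alpha)$ is bijective and the natural map $\Po\circ_\alpha\Co\circ_\alpha\Po\to\Po$ is a quasi-isomorphism.
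\end{thm}

\begin{proof}
Put $\Ao=\Omega(\Co)$ and write $Q(\gr\Co)=J\otimes U$. Lift $U$ equivariantly to $\gr\oC$, then to $\oC$. By Theorem~\ref{unit}, $\gr\Co\cong\Ss(I\oplus U)$ as a graded algebra. So $\Co\cong\Ss(I\oplus U)$ as a filtered graded algebra. Hence $\Ao=\F(s^{-1}U)$ is filtered, with $\gr\Ao=\Omega(\gr\Co)$.

Let $E=\Ao\circ_\iota\Co\circ_\iota\Ao$. The natural map $E\to\Ao$ has the section $\Ao=\Ao\circ J\circ J\to E$. Pass to the associated graded complex of the cokernel of this section, and then filter by the weight of the left factor. The quotients are
$$(\gr\Ao)^{(i)}\circ(\gr\Co\circ_\iota\gr\Ao)^{(j)},\qquad j>0,$$
and they are acyclic by Theorem~\ref{twisting}. So $E\to\Ao$ is a quasi-isomorphism.

The $\Ao$-bimodule $E$ is filtered by the $\Ao\circ F_w\Co\circ\Ao$, whose quotients are the untwisted free bimodules $\Ao\circ\gr_w\Co\circ\Ao$. Therefore $L\circ_\Ao E\circ_\Ao R$ computes the derived relative product $L\circ^{\mathbb L}_\Ao R$ of a right module $L$ and a left module $R$. So the last condition of the statement says that $\Po\circ^{\mathbb L}_\Ao\Po\to\Po$ is a quasi-isomorphism. This map has a section induced by $g_\alpha$, so the condition amounts to the acyclicity of $\cone(g_\alpha)\circ^{\mathbb L}_\Ao\Po$.

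This holds if $g_\alpha$ is a quasi-isomorphism. Conversely, suppose that $H_0(g_\alpha)$ is bijective and that $\cone(g_\alpha)$ has a lowest non-zero homology group, in degree $n$. The K\"unneth spectral sequence gives
$$H_n\big(\cone(g_\alpha)\circ^{\mathbb L}_\Ao\Po\big)=H_n(\cone(g_\alpha))\circ_{H_0\Ao}H_0\Po=H_n(\cone(g_\alpha))\neq0,$$
so the condition fails.
\end{proof}

\begin{rem}
Classical examples of associative algebras, placed in arity $(1,1)$, show that this statement cannot be simplified. The localization $k[x]\to k[x,(1+x)^{-1}]$ satisfies the second condition but not the first. Next, let $A=k\times k[y]/(y^2)$ with $|y|=1$, augmented by the first projection. The map from the bar-cobar construction of $A$ to $k\times k$ is bijective on $H_0$, and its one-sided twisted complexes have homology $k$. It is not a quasi-isomorphism. So the two-sided complex is needed when there is no weight.
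\end{rem}

\end{document}
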